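\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Gml}{\mathbb{G}_{\mr{m,log}}}
\newcommand{\fsS}{(\mr{fs}/S)}
\newcommand{\gp}{\mr{gp}}
\newcommand{\Hom}{\mr{Hom}}
\newcommand{\sHom}{\mc{H}om}
\newcommand{\Spec}{\mathop{\mr{Spec}}}
\newcommand{\wt}{\widetilde}

\title[The Serre-Tate theorem for log 1-motives]{A short proof of the Serre-Tate theorem\\ for log 1-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Serre-Tate theorem of W\"urthen and Zhao for log abelian varieties with constant degeneration. The proof applies to all log 1-motives, polarizable or not. It constructs the deformed log 1-motive directly, by extending a homomorphism from the torsion subsheaf of a $p$-divisible sheaf. It uses neither Kato's classification nor the formal log smoothness of log $p$-divisible groups. An independent appendix gives short proofs of these two results as well.
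\end{abstract}

\maketitle

\section*{Introduction}
Over a base on which $p$ is nilpotent, an abelian scheme has the same infinitesimal deformations as its $p$-divisible group. W\"urthen and Zhao \cite[\S 4.2]{WZ} extended this theorem of Serre and Tate to the log abelian varieties with constant degeneration of \cite{KKN}. Their result is the following.

\begin{theorem*}(See Theorem \ref{thm:lav})
Let $S_0\subset S$ be a strict nilpotent thickening of locally noetherian fs log schemes on which $p$ is locally nilpotent, and let $A_0$ be a log abelian variety with constant degeneration over $S_0$. Then $A\mapsto A[p^\infty]$ is an equivalence from the category of log abelian varieties over $S$ lifting $A_0$ to the category of log $p$-divisible groups over $S$ lifting $A_0[p^\infty]$.
\end{theorem*}

The proof in \cite{WZ}, which is the only one we know of, carries Drinfeld's argument \cite[\S 1]{Katz} over to log geometry: one lifts $A_0$ arbitrarily and divides by a finite log subgroup. To find this subgroup one needs a homomorphism \emph{into} the given log $p$-divisible group $H$. So $H$ has to be formally log smooth, and this is deduced from Kato's classification and a computation of Kummer flat cohomology. One further needs the log smoothness of log abelian varieties and of their moduli, a fiberwise criterion for log flatness, and quotients by finite log subgroups.

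We avoid all of these steps by constructing a homomorphism \emph{out of} a cover of $H$. This proves a more general statement.

\begin{theorem*}(See Theorem \ref{thm:main})
For $S_0\subset S$ as above, the functor $\M\mapsto(\M_0,\M[p^\infty])$ is an equivalence from the category of log 1-motives over $S$ to the category of log 1-motives $\M_0$ over $S_0$ endowed with a lift of $\M_0[p^\infty]$ to $S$.
\end{theorem*}

Here is the idea. Let $H$ lift the log $p$-divisible group of $[Y_0\xrightarrow{u_0}G_{0,\log}]$. The lattice $Y_0$ has a unique lift $Y$, and $H$ is an extension of $Y[1/p]/Y$ by a classical $p$-divisible group. The latter determines the lift $G$ of $G_0$ by an argument with no log geometry in it. It remains to lift $u_0$. Let $y\in Y$, and let $q$ be a large power of $p$. Locally, choose $h\in H[q]$ above $y/q$. The reduction of $h$ is a $q$-th root $g_0$ of $u_0(y)$. Choose any local lift $g\in G_{\log}$ of $g_0$, and put
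\[u(y):=qg.\]
Both choices change $g$ only by $q$-torsion. A single application of Drinfeld's lemma, to the pullback of $H$ to $Y[1/p]$, yields this map $u$ together with an isomorphism from $H$ to its log $p$-divisible group.

Several ingredients are known. Lemma \ref{lem:drinfeld} is due to Drinfeld, and multiplying a lifted root by $q$ is also how Serre-Tate coordinates are defined in \cite[\S 2]{Katz}. Proposition \ref{prop:semiab} is proved by Drinfeld's method; see \cite[Thm. 3.2.1]{BM} for artinian bases and \cite[\S 2.4]{CS} for split tori. We include the proof, so that no case of the Serre-Tate theorem is assumed. The plan of lifting first the weight filtration, then $G$, and then $u$ is that of Bertapelle and Mazzari \cite{BM}, who treat classical 1-motives over artinian local rings with perfect residue field. They obtain $u$ from duality, a computation for $[\Z\to\mathbb{G}_{\mr m}]$ and Galois descent. Our contribution is the direct treatment of this step, in a form which works for log 1-motives over a general base.

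In the first section we recall the objects involved. In the second we lift the semi-abelian part, and in the third we prove the two theorems. The appendix is not used for them. It reproves the results of \cite[\S 2]{WZ} on standard extensions and on formal log smoothness.

\section{Log $p$-divisible groups and log 1-motives}

\subsection{Log $p$-divisible groups}
Let $S$ be a locally noetherian fs log scheme. A sheaf is an abelian sheaf for the Kummer log flat (kfl) topology on the category $\fsS$ of fs log schemes over $S$. \'Etale means strict \'etale, and schemes over $S$ carry the log structure pulled back from $S$. We call a sheaf $D$ \textbf{$p$-divisible} if $p:D\to D$ is surjective. In that case $D[p^\infty]:=\varinjlim_n D[p^n]$ is $p$-divisible as well.

\begin{defn}
A \textbf{finite kfl group} is a sheaf which is representable by an fs log scheme and which becomes \textbf{classical}, i.e.\ a finite locally free group scheme, over a kfl cover of $S$. A \textbf{log $p$-divisible group} is a $p$-divisible sheaf $H=H[p^\infty]$ such that every $H[p^n]$ is a finite kfl group.
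\end{defn}

We use three foundational facts.
\begin{enumerate}[(F1)]
\item Representable presheaves and $\Gml:U\mapsto\Gamma(U,M_U^{\gp})$ are kfl sheaves, and $\Gml$ is $p$-divisible \cite[Thm. 3.1, Thm. 3.2, Prop. 4.2]{Kat21}.
\item Log flatness can be checked after base change along a kfl cover \cite[Thm. 0.1]{INT}, and a strict log flat morphism is flat \cite[Lem. 4.3.1]{KS}. In particular, finite kfl groups are log flat over $S$.
\item An extension of two classical finite groups is a finite kfl group, and so is its Cartier dual (\cite[Prop. 2.3]{Kat23}, \cite[Prop. A.1]{Zha}).
\end{enumerate}

\subsection{The log $p$-divisible group of a log 1-motive}\label{subsec:motive}
A \textbf{lattice} is an \'etale locally constant sheaf of free abelian groups of finite rank. By a \textbf{semi-abelian scheme} we mean an extension $G$ of an abelian scheme $B$ by a torus $T$. Let $X$ be the character lattice of $T$, and let $G_{\log}$ be the pushout of $G$ along $T\to T_{\log}:=\sHom(X,\Gml)$. For the \'etale topology we have exact sequences
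\begin{equation}\label{eq:glog}
0\to T_{\log}\to G_{\log}\to B\to0,\qquad 0\to G\to G_{\log}\to\mc Q\to0,
\end{equation}
where $\mc Q(U)=\Hom(X_U,M_U^{\gp}/\mc O_U^\times)$. By (F1) and the first sequence, $G_{\log}$ is a $p$-divisible kfl sheaf (cf.\ \cite[Prop. 2.1]{Zha}). Since $\mc Q$ is torsion-free, the second gives $G_{\log}[p^\infty]=G[p^\infty]$.

A \textbf{log 1-motive} is a complex $\M=[Y\xrightarrow{u}G_{\log}]$ with $Y$ a lattice, and morphisms are morphisms of complexes \cite[Def. 2.2]{KKN}. Put $\Lambda:=Y[1/p]/Y$ and
\[\wt{\M}:=\varinjlim_n\,\{(z,g)\in p^{-n}Y\times G_{\log}\mid u(p^nz)=p^ng\}\ \subset\ Y[1/p]\times G_{\log}.\]
We embed $Y$ into $\wt\M$ by $y\mapsto(y,u(y))$. The quotient of the $n$-th term by $Y$ is $H^{-1}(\M\otimes^L\Z/p^n\Z)$, so the \textbf{log $p$-divisible group of $\M$} is
\[\M[p^\infty]=\wt\M/Y.\]
As $G_{\log}$ is $p$-divisible, $\wt\M$ is an extension of $Y[1/p]$ by $G[p^\infty]$. Hence we get an exact sequence
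\[0\to G[p^\infty]\to\M[p^\infty]\xrightarrow{\pi}\Lambda\to0,\]
and $\M[p^\infty]$ is indeed a log $p$-divisible group by (F3). We can recover $\wt\M$ from $\pi$:
\begin{equation}\label{eq:pullback}
\wt\M=\M[p^\infty]\times_\Lambda Y[1/p],
\end{equation}
where $(y,u(y))$ on the left corresponds to $(0,y)$ on the right.

\section{Lifting the semi-abelian part}
In this section and the next, $p$ is locally nilpotent on $S$, and $S_0\subset S$ is a strict closed immersion whose ideal $I$ is locally nilpotent. A subscript $0$ denotes base change to $S_0$. For $U\in\fsS$, the small \'etale sites of $U$ and $U_0$ agree, and so do their sheaves $M/\mc O^\times$. Thus lattices and their homomorphisms lift uniquely, and
\begin{equation}\label{eq:etale}
\Lambda(U)=\Lambda(U_0),\qquad \mc Q(U)=\mc Q(U_0).
\end{equation}

\subsection{Drinfeld's lemma}
\begin{defn}\label{defn:star}
A sheaf $E$ has \textbf{property $(\star)$} if the following hold.
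\begin{enumerate}[(a)]
\item Zariski locally on $S$, there is a power $q$ of $p$ which kills the kernel of $E(U)\to E(U_0)$ for all $U\in\fsS$.
\item Every element of $E(U_0)$ lifts to $E(U)$ \'etale locally on $U$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:star}
Classical $p$-divisible groups have property $(\star)$. So do $G$ and $G_{\log}$, for every semi-abelian scheme $G$.
\end{lem}
\begin{proof}
We may assume that $p^r\mc O_S=0$ and $I^{v+1}=0$. For a group scheme with conormal sheaf $\omega$ along the unit section, the kernel of reduction modulo a square-zero ideal $J$ is $\Hom(\omega,J)$, which is killed by $p^r$. Hence (a) holds with $q=p^{rv}$ for $G$ and for classical $p$-divisible groups. Condition (b) holds because $G$ is smooth, and because classical $p$-divisible groups are formally smooth when $p$ is locally nilpotent \cite[Chap. II, 3.3.13]{Mes}.

By \eqref{eq:glog} and \eqref{eq:etale}, the kernels of reduction for $G_{\log}$ and for $G$ coincide. An element of $G_{\log}(U_0)$ is \'etale locally the sum of a section of $G$ and a section of $T_{\log}$. Both lift \'etale locally, the latter because $M_U^{\gp}\to M_{U_0}^{\gp}$ is surjective.
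\end{proof}

\begin{lem}[Drinfeld, cf.\ {\cite[Lem. 1.1.3]{Katz}}]\label{lem:drinfeld}
Let $D$ be a $p$-divisible sheaf, $E$ a sheaf with property $(\star)$, and $f_0:D_0\to E_0$ a homomorphism.
\begin{enumerate}[(1)]
\item There is at most one homomorphism $D\to E$ lifting $f_0$.
\item If $q$ satisfies Definition \ref{defn:star} (a) on all of $S$, then $qf_0$ lifts.
\item If the restriction of $f_0$ to $D_0[p^\infty]$ lifts to $\varphi:D[p^\infty]\to E$, then $f_0$ lifts to a homomorphism $f:D\to E$ extending $\varphi$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is Zariski local on $S$, and by uniqueness so is (3). So we may fix $q$ as in (2). The difference of two lifts is killed by $q$, hence is zero because $D$ is $p$-divisible. This proves (1).

For $x\in D(U)$, lift $f_0(x_0)$ \'etale locally and multiply the lift by $q$. The result does not depend on the lift, so it glues to an element $F(x)\in E(U)$. This defines a homomorphism $F$ lifting $qf_0$, and proves (2).

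In the situation of (3), part (1) for $D[p^\infty]$ shows that $F=q\varphi$ on $D[p^\infty]$. So $F$ kills $D[q]$, and $F=f\circ q$ for some $f:D\to E$. Since $q$ is surjective on $D_0$ and on $D[p^\infty]$, the map $f$ lifts $f_0$ and extends $\varphi$.
\end{proof}

\subsection{The semi-abelian scheme attached to a lift}
\begin{lem}\label{lem:weight}
Let $\M_0=[Y_0\to G_{0,\log}]$ be a log 1-motive over $S_0$, let $Y$ be the lift of $Y_0$, and let $H$ be a log $p$-divisible group over $S$ with $H_0=\M_0[p^\infty]$. Then $\pi_0:H_0\to\Lambda_0$ lifts to a surjection $\pi:H\to\Lambda$, whose kernel $\Gamma$ is a classical $p$-divisible group lifting $G_0[p^\infty]$.
\end{lem}
\begin{proof}
Define $\pi$ as $H(U)\to H(U_0)\to\Lambda(U_0)=\Lambda(U)$. Pass to a kfl cover $U\to S$ over which $Y$ is constant and $H[p^n]$ is classical. There the fibers of $H[p^n]\to\Lambda[p^n]$ are open and closed in $H[p^n]$, hence finite locally free over $U$. They surject onto $U$, since they have sections kfl locally on $U_0$. Thus they are covers, and $\pi$ is surjective.

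Over $S$ itself, $\Gamma[p^n]$ is an open and closed log subscheme of $H[p^n]$, so it is log flat. Its reduction $G_0[p^n]$ is strict and finite over $S_0$, and these two properties can be checked modulo $I$. Hence $\Gamma[p^n]$ is classical by (F2). Finally, $p:\Gamma[p^{n+1}]\to\Gamma[p^n]$ is faithfully flat modulo $I$, hence faithfully flat by the fiberwise flatness criterion for schemes.
\end{proof}

The next proposition concerns only the underlying schemes.

\begin{prop}\label{prop:semiab}
Let $G_0$ be a semi-abelian scheme over $S_0$, and $\Gamma$ a classical $p$-divisible group over $S$ with $\Gamma_0=G_0[p^\infty]$. Then there are a semi-abelian scheme $G$ lifting $G_0$ and an isomorphism $G[p^\infty]\cong\Gamma$ lifting the identity.
\end{prop}
\begin{proof}
By Lemma \ref{lem:drinfeld} (1) and (3), any two solutions are uniquely isomorphic. Isomorphisms preserve torus parts, so local solutions glue, and we may assume that $S$ is affine. Then the abelian part of $G_0$ lifts to an abelian scheme $B'$, because abelian schemes lift along nilpotent thickenings of affine schemes \cite[Thm. 8.5.23]{Ill}. The torus part lifts to a torus $T'$, say with character lattice $X$. Extensions of $B'$ by $T'$ are classified by the smooth algebraic space $\sHom(X,B'^{\vee})$. Hence $G_0$ lifts to such an extension $G'$.

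Take $q=p^{rv}$ as in the proof of Lemma \ref{lem:star}. By Lemma \ref{lem:drinfeld}, multiplication by $q$ on $G_0[p^\infty]$ has lifts
\[\alpha:G'[p^\infty]\to\Gamma,\qquad\beta:\Gamma\to G'[p^\infty],\qquad\text{with }\alpha\beta=q^2,\ \beta\alpha=q^2.\]
So $\alpha$ is surjective, and $K:=\ker\alpha$ is also the kernel of the map of finite group schemes $\alpha:G'[q^2]\to\ker\beta$. This map has flat source and reduces to the flat map $q:G_0[q^2]\to G_0[q]$, so it is flat by the fiberwise criterion. Thus $K$ is finite flat, with $K_0=G_0[q]$.

The map $\alpha:T'[q]\to\Gamma[q]$ is zero, since its Cartier dual has \'etale target and is zero modulo $I$. So $T'[q]\subset K$. The map $K/T'[q]\to B'$ is a closed immersion, because it is one modulo $I$. Therefore $G:=G'/K$ is an extension of the abelian scheme $B'/(K/T'[q])$ by the torus $T'/T'[q]$. Now $q$ induces $G\times_SS_0\cong G_0$, and $\alpha$ induces $G[p^\infty]\cong\Gamma$. These isomorphisms are compatible since $\alpha_0=q$.
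\end{proof}

\section{The Serre-Tate theorem}

\subsection{Log 1-motives}
Let $\mr{Def}(S,S_0)$ be the category of triples $(\M_0,H,\varepsilon)$, where $\M_0$ is a log 1-motive over $S_0$, $H$ is a log $p$-divisible group over $S$, and $\varepsilon:H_0\to\M_0[p^\infty]$ is an isomorphism. A morphism is a pair of morphisms compatible with $\varepsilon$.

\begin{thm}[Serre-Tate for log 1-motives]\label{thm:main}
The functor $\M\mapsto(\M_0,\M[p^\infty],\mr{id})$ is an equivalence from the category of log 1-motives over $S$ to $\mr{Def}(S,S_0)$.
\end{thm}
\begin{proof}
Step 1: Full faithfulness. Let $\M=[Y\xrightarrow{u}G_{\log}]$ and $\M'=[Y'\xrightarrow{u'}G'_{\log}]$. Suppose given $(a_0,b_0):\M_0\to\M'_0$, and a lift $\varphi:\M[p^\infty]\to\M'[p^\infty]$ of the map which it induces. Let $a:Y\to Y'$ be the unique lift of $a_0$. By \eqref{eq:etale} we have $\pi'\varphi=a\pi$. So $\varphi$ restricts to a map $G[p^\infty]\to G'[p^\infty]$, which lifts the restriction of $b_0$. By Lemma \ref{lem:drinfeld}, $b_0$ has a unique lift $b:G_{\log}\to G'_{\log}$.

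It remains to see that $(a,b)$ is a morphism inducing $\varphi$. By \eqref{eq:pullback}, $\varphi$ and $a$ define a homomorphism
\[\wt\M\to\wt\M',\qquad(z,g)\mapsto(a(z),\sigma(z,g)),\]
which covers $\varphi$ and satisfies $\sigma(y,u(y))=u'(a(y))$ for $y\in Y$. The two homomorphisms $\sigma$ and $(z,g)\mapsto b(g)$ from $\wt\M$ to $G'_{\log}$ agree over $S_0$. Since $\wt\M$ is $p$-divisible, they are equal by Lemma \ref{lem:drinfeld} (1). Hence $bu=u'a$, and $(a,b)$ induces $\varphi$.

Step 2: Essential surjectivity. Let $(\M_0,H,\varepsilon)$ be given, with $\M_0=[Y_0\xrightarrow{u_0}G_{0,\log}]$, and identify $H_0$ with $\M_0[p^\infty]$ by $\varepsilon$. Lemma \ref{lem:weight} and Proposition \ref{prop:semiab} provide lifts $Y$ and $G$, and an exact sequence
\[0\to G[p^\infty]\to H\xrightarrow{\pi}\Lambda\to0\]
lifting that of $\M_0$. The sheaf
\[\wt H:=H\times_\Lambda Y[1/p]\]
is an extension of $Y[1/p]$ by $G[p^\infty]$. So it is $p$-divisible, and $\wt H[p^\infty]=G[p^\infty]$.

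By \eqref{eq:pullback} we have $\wt H_0=\wt\M_0$, so the second projection of $\wt\M_0$ gives a homomorphism $\rho_0:\wt H_0\to G_{0,\log}$. On the torsion subsheaf, $\rho_0$ is the inclusion of $G_0[p^\infty]$, which lifts to the inclusion of $G[p^\infty]$. By Lemma \ref{lem:drinfeld} (3), $\rho_0$ lifts to a homomorphism
\[\rho:\wt H\to G_{\log}\]
extending this inclusion. Put $u(y):=\rho(0,y)$ for $y\in Y$. Then $\M:=[Y\xrightarrow{u}G_{\log}]$ is a log 1-motive lifting $\M_0$.

Let $(h,z)$ be a section of $\wt H$. Locally $p^nh=0$ for some $n$, and then $p^nz\in Y$ and $p^n\rho(h,z)=\rho(0,p^nz)=u(p^nz)$. So we get a homomorphism
\[\wt H\to\wt\M,\qquad(h,z)\mapsto(z,\rho(h,z)).\]
It is a morphism of extensions of $Y[1/p]$ by $G[p^\infty]$, hence an isomorphism. It lifts the identity and sends $(0,y)$ to $(y,u(y))$. Dividing by $Y$, we obtain an isomorphism $H\cong\M[p^\infty]$ lifting $\varepsilon$.
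\end{proof}

\subsection{Log abelian varieties with constant degeneration}
Let $\M=[Y\xrightarrow{u}G_{\log}]$ be a log 1-motive and let $U\in\fsS$. At a geometric point of $U$, let $P$ be the stalk of $M_U/\mc O_U^\times$, and order $P^{\gp}$ by declaring the elements of $P$ nonnegative. By \eqref{eq:glog}, a section $g\in G_{\log}(U)$ induces $\bar g:X\to P^{\gp}$. Put $\langle x,y\rangle:=\overline{u(y)}(x)$. The subsheaf $G_{\log}^{(Y)}$ consists of those $g$ for which, at every geometric point and for every $x\in X$, there are $y_1,y_2\in Y$ with
\[\langle x,y_1\rangle\le\bar g(x)\le\langle x,y_2\rangle.\]

One calls $\M$ \textbf{pointwise polarizable} if its pullback to each geometric point of $S$ has a polarization \cite[Def. 2.8]{KKN}. All we need is that a polarization gives a map $\phi:Y\to X$ with finite cokernel, such that $c(y,y'):=\langle\phi(y),y'\rangle$ is symmetric and $c(y,y)>0$ for $y\ne0$. In particular $u$ is injective. By \cite[Thm. 3.4]{KKN}, the \'etale quotient $A_\M:=G_{\log}^{(Y)}/Y$ defines an equivalence from pointwise polarizable log 1-motives to \textbf{log abelian varieties with constant degeneration}. For completeness we check the following known comparison.

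\begin{lem}\label{lem:compare}
For $\M$ pointwise polarizable, $A_\M[p^\infty]=\M[p^\infty]$ canonically.
\end{lem}
\begin{proof}
As $u$ is injective, $(z,g)\mapsto g$ identifies $\wt\M$ with the sheaf of those $g\in G_{\log}$ which locally satisfy $p^ng=u(y)$ for some $n$ and $y$. By \eqref{eq:pullback}, $\wt\M\to\M[p^\infty]$ is already surjective for the \'etale topology. So it suffices to show that such a $g$ lies in $G_{\log}^{(Y)}$.

Fix a geometric point and $x\in X$, and write $mx=\phi(w)$ with $m\geq1$. We claim that $\langle x,-kw\rangle\le\bar g(x)\le\langle x,kw\rangle$ for large $k$. As $P$ is saturated, we may multiply by $mp^n$, and the claim becomes $\pm c(w,y)\le kp^nc(w,w)$. The monoid $P$ is cut out in $P^{\gp}$ by finitely many linear inequalities $\ell\ge0$. Each form $\ell\circ c$ is positive semidefinite, so either $\ell(c(w,w))>0$, or $\ell(c(w,w))=\ell(c(w,y))=0$. The claim follows.
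\end{proof}

\begin{thm}[W\"urthen-Zhao]\label{thm:lav}
The functor $A\mapsto(A_0,A[p^\infty],\mr{id})$ is an equivalence from log abelian varieties with constant degeneration over $S$ to triples $(A_0,H,\varepsilon)$, where $A_0$ is a log abelian variety with constant degeneration over $S_0$, $H$ is a log $p$-divisible group over $S$, and $\varepsilon:H_0\cong A_0[p^\infty]$.

For fixed $A_0$, it induces an equivalence between the log abelian varieties lifting $A_0$ and the log $p$-divisible groups lifting $A_0[p^\infty]$.
\end{thm}
\begin{proof}
Since $S$ and $S_0$ have the same geometric points, with the same log structures, $\M$ is pointwise polarizable if and only if $\M_0$ is. So the first assertion follows from Theorem \ref{thm:main} and Lemma \ref{lem:compare}.

A log abelian variety has constant degeneration if and only if the toric rank of its fibers is locally constant \cite[Thm. 4.6]{KKN}. Hence every log abelian variety lifting $A_0$ has constant degeneration, and the second assertion follows by taking the fibers over $A_0$ of the two categories.
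\end{proof}

In \cite[\S 4.2]{WZ} the triples are also required to have representable Cartier duals $H[p^n]^*$. We have not used this condition, and it holds automatically by Theorem \ref{thm:main} and (F3).

\appendix
\section{Standard extensions and formal log smoothness}

Both results below follow from the fact that a representation of a diagonalizable group is a graded module. The method goes back to Kato's study of kfl vector bundles \cite[\S 6]{Kat21}.

Let $U=\Spec R\in\fsS$ have a chart $P\to M_U$, with $P$ a sharp fs monoid. Put
\[R_m:=R\otimes_{\Z[P]}\Z[\tfrac1mP],\qquad U_m:=\Spec R_m,\qquad\Delta_m:=\sHom(P^{\gp},\mu_m),\]
and give $U_m$ the log structure defined by $\frac1mP$. Then $U_m\to U$ is a kfl cover and a $\Delta_m$-torsor. The action corresponds to the grading of $R_m$ by $\frac1mP^{\gp}/P^{\gp}$, whose part of degree zero is $R$. A finite kfl group becomes classical over $U_m$ for all sufficiently divisible $m$ (\cite[Prop. 2.7]{Kat21}, cf.\ \cite[\S 2.6]{Kat23}). Moreover, a short exact sequence of sheaves whose terms are classical finite groups is fppf exact. Indeed, the surjection is strict, and it is log flat because it is a torsor, so (F2) applies.

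\subsection{Standard extensions}
Let $F',F''$ be classical finite groups over $S$ killed by $n$, with $F''$ \'etale, and put $F''(1):=F''\otimes\mu_n$. Suppose that $S=U$ is as above. For $n\mid m$ we have
\[\mc N(S):=\Hom_S(F''(1),F')\otimes P^{\gp}=\Hom_S(\Delta_m,\sHom(F'',F')).\]
The automorphism sheaf of any extension $F$ of $F''$ by $F'$ is $\sHom(F'',F')$. So for $\beta\in\mc N(S)$ we can twist $F$ by the torsor $S_m$ through $\beta$. We denote the resulting extension by $F^\beta$. It is obtained by multiplying the descent datum of $F_{S_m}$ by $\beta$, and $(F^\beta)^{\beta'}=F^{\beta+\beta'}$. An extension is \textbf{standard} if it is isomorphic to $F^\beta$ for some $\beta$ and some classical $F$.

This agrees with the construction in \cite[\S 3]{Kat23} and \cite[\S 2.1]{WZ}. Indeed, $F^\beta$ is the Baer sum of $F$ and the twist of the split extension. For $a\in P^{\gp}$, the pushout of $S_m$ along $a:\Delta_m\to\mu_n$ is the torsor of $n$-th roots of $a$. So for $\beta=N\otimes a$ the twist of the split extension is $N_*(E_a\otimes F'')$, where $E_a$ is the extension of $\Z/n\Z$ by $\mu_n$ defined by this torsor.

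\begin{thm}[Kato, W\"urthen-Zhao]\label{thm:standard}
Let $F'$ and $F''$ be as above.
\begin{enumerate}[(1)]
\item Suppose that $S$ is henselian local with closed point $s$, and that the chart is neat at $s$, i.e.\ $P\cong M_{S,\bar s}/\mc O^\times_{S,\bar s}$. Then $(F,\beta)\mapsto F^\beta$ is an equivalence from the product of the category of classical extensions with the discrete category $\mc N(S)$ to the category of all extensions of $F''$ by $F'$. The same holds for classical $p$-divisible groups $F',F''$ with $F''$ \'etale.
\item For general $S$, every extension of the finite group $F''$ by the finite group $F'$ is \'etale locally standard with respect to some chart.
\end{enumerate}
\end{thm}
\begin{proof}
Let $S=\Spec R$ have a chart which is neat at a point $s$; such charts exist \'etale locally. Let $k$ be the residue field of $s$. There is a unique point of $S_m$ above $s$. It is given by the graded homomorphism $R_m\to k$ killing $\frac1mP\setminus\{0\}$.

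Let $F$ be an extension, and choose $m$ with $n\mid m$ such that $F_{S_m}=\Spec C$ is classical. The descent datum is a grading of $C$. It induces an action of $\Delta_m$ on $\Spec(C\otimes_{R_m}k)$ by automorphisms of extensions, that is, an element $\nu(F)\in\mc N(k)$. This element is independent of $m$, it vanishes for classical $F$, and
\[\nu(F^\beta)=\nu(F)+\beta|_k.\]

Conversely, if $\nu(F)=0$, then $F$ is classical near $s$ (cf.\ \cite[Prop. 2.16]{Kat23}). Indeed, $C\otimes_{R_m}k$ is then concentrated in degree zero, so it has a basis coming from the degree zero part $C^0$ of $C$. Since $C$ is finite locally free over $R_m$ and $R_m$ is finite over $R$, these elements form a basis of $C$ after shrinking $S$. Then $C^0$ is free over $R$, and $C=C^0\otimes_RR_m$ as graded algebras. Hence $F=\Spec C^0$ by descent.

If $R$ is henselian local with closed point $s$, then $\mc N(S)\to\mc N(k)$ is bijective. This is because, by Cartier duality, it concerns homomorphisms from a finite group scheme to a finite \'etale one. Twisting by $\beta$ is an equivalence from the extensions with $\nu=0$, which are the classical ones, to those with $\nu=\beta|_k$. There are no morphisms between extensions with different $\nu$. This proves (1) for finite groups. For $p$-divisible groups, apply it to each level; the resulting $\beta$'s are compatible because the action defining $\nu$ is functorial.

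For (2), lift $\nu(F)$ to the henselization at $s$, and hence to some $\beta$ over an \'etale neighborhood of $s$. Then $F^{-\beta}$ is classical near $s$.
\end{proof}

\subsection{Formal log smoothness}
The following is proved in \cite[\S 2.4]{WZ} when the Cartier duals of the $H[p^n]$ are representable. Our proof does not use Theorem \ref{thm:standard}.

\begin{thm}
Let $p$ be locally nilpotent on $S$, let $H$ be a log $p$-divisible group over $S$, and let $U'\subset U$ be a strict square-zero thickening in $\fsS$. Then every $x'\in H(U')$ lifts to $H(U)$ \'etale locally on $U$.
\end{thm}
\begin{proof}
We may assume that $U=\Spec R$ has a chart as above. Let $J\subset R$ be the ideal of $U'$. Each $H[p^n]$ is classical over some $U_m$, so together they define a classical $p$-divisible group over $\varinjlim_mR_m$. Over this ring $x'$ lifts, by \cite[Chap. II, 3.3.13]{Mes}. By finite presentation, there are $n$ and $m$ such that $F:=H[p^n]$ is classical over $U_m$, and the pullback of $x'$ lifts to some $x\in F(U_m)$.

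The \v Cech coboundary of $x$ for the cover $U_m\to U$ is a $1$-cocycle with values in
\[\mc K:V\mapsto\ker\bigl(F(V)\to F(V\times_UU')\bigr).\]
Whenever $F_V$ is classical, $\mc K(V)$ is the module $\Hom(\omega_{F_V},J\mc O_V)$, functorially in $V$. The $(i+1)$-fold fiber product of $U_m$ over $U$ is $\Delta_m^i\times U_m$. Since $\mc O(\Delta_m^i)$ is finite free over $\Z$, we have
\[\mc K(\Delta_m^i\times U_m)=\mc O(\Delta_m^i)\otimes_\Z\mc K(U_m).\]
So the \v Cech complex of $\mc K$ is the Hochschild complex of the representation $\mc K(U_m)$ of $\Delta_m$. It is exact in positive degrees, because $\Delta_m$ is diagonalizable \cite[Exp. I, Thm. 5.3.3]{SGA3}. Hence, after subtracting an element of $\mc K(U_m)$, the section $x$ descends to $U$, and there it lifts $x'$.
\end{proof}

\end{document}
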